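\documentclass[prd,onecolumn,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bP}{\bar\Psi}

\begin{document}

\title{Observer-independent Lagrangians for post-eikonal light rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polarization-corrected trajectory of a light ray depends on the observer who defines its centroid. Existing worldline models fix this freedom and, like their hidden conservation laws, stop at first order in the ratio $s$ of helicity to frequency. We instead require a change of observer to be a gauge symmetry. For every vacuum spacetime we give an explicit Lagrangian, without multipliers, that has this symmetry through order $s^6$. Among Lagrangians linear in the velocities and polynomial in the null frame, it is unique up to changes of variables and total derivatives. Sixth order is optimal: a continuation to order $s^7$ exists if and only if $\nabla^\rho\Psi_{ABCD}\nabla_\rho\bar\Psi_{A'B'C'D'}=0$, a condition that fails everywhere outside a Kerr black hole. We also show that every Killing spinor gives a Carter constant through order $s^6$, so the rays in the Kerr spacetime are integrable to that order.
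\end{abstract}

\maketitle

\section{Introduction}

Light and gravitational waves that cross a gravitational field are usually traced along null geodesics. At first order in the inverse frequency $1/\omega$, a ray also responds to its helicity $\sigma$~\cite{Frolov,Oancea20,Andersson21}. In terms of a null tetrad $(l,n,m,\bar m)$ carried by the ray, with momentum $\omega l$,
\begin{equation}\label{ray}
\nabla_\tau l^\rho=-is\,R^\rho{}_{\epsilon\alpha\beta}\,l^\epsilon m^\alpha\bar m^\beta+\cO(s^2),\qquad s:=\sigma/\omega .
\end{equation}
The vector $n$ encodes the observer who locates the ray. Changing the observer rotates the tetrad about $l$ and shifts the worldline sideways~\cite{Harte}. In flat spacetime this Wigner translation is a gauge symmetry of the massless spinning particle, but minimal coupling to external fields breaks it~\cite{Stone}. Steinhoff used the analogous symmetry to organize actions for massive bodies~\cite{Steinhoff}.

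Gray, Murk, and Terno~\cite{GMT} obtained Eq.~\eqref{ray} from a worldline Lagrangian by covariant variation, imposing the transport of the tetrad with multipliers. In that model the exact Killing charges are nonlocal, and their local parts are conserved to first order~\cite{GMTV}. A Carter constant, integrability, and analytic solutions are also known at first order~\cite{AGO,GMTV,Oancea26}. At second order, Almeida computed the helicity-squared phase of waves in vacuum~\cite{Almeida}, and a kinetic theory is available for Weyl fermions~\cite{Hayata}. For massive bodies with a black-hole quadrupole, the Carter constant survives at quadratic order in spin~\cite{CDV,Ramond}. We know of no observer-independent ray Lagrangian, or massless Carter constant, beyond first order.

Our goal is to determine how far ray mechanics can be continued when the observer is left free. Within the class of Lagrangians defined in Sec.~\ref{sec:obs}, we prove three statements for every smooth four-dimensional spacetime with $R_{\alpha\beta}=0$.
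\begin{enumerate}
\item[(i)] The Lagrangian given by Eqs.~\eqref{theta0}, \eqref{main}, and \eqref{coeffs} is observer independent through order $s^6$. To that order it is unique up to changes of variables and total derivatives.
\item[(ii)] A Lagrangian that is observer independent through order $s^7$ exists if and only if the Weyl spinor satisfies
\begin{equation}\label{Hdef}
H_{ABCDA'B'C'D'}:=\nabla^\rho\Psi_{ABCD}\,\nabla_\rho\bP_{A'B'C'D'}=0 .
\end{equation}
\item[(iii)] Every Killing vector and every Killing spinor $k_{AB}$ gives a local quantity that is conserved and observer independent through order $s^6$.
\end{enumerate}
Through second order we also give a Lagrangian that needs no field equations. All of these are statements about formal power series in $s$.

Two ideas come from other settings. Representing spin by an imaginary displacement along a geodesic is known from actions for massive Kerr particles~\cite{Guevara,Kim}; we adapt it to a null particle. In twistor theory, following work of Baston and Mason~\cite{BM}, LeBrun showed that the space of complex null geodesics of an Einstein metric has a formal thickening of sixth order~\cite{LeBrun}. In flat spacetime the thickening parameter is the helicity, so the abstract existence and uniqueness in (i) should be regarded as a real, smooth counterpart of his theory, which our proofs do not use. To our knowledge, the explicit Lagrangian, the obstruction \eqref{Hdef}, and the higher-order Carter constant are new.

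The article is arranged as follows. Section~\ref{sec:frame} defines observer independence and proves uniqueness. Section~\ref{sec:low} applies the formalism at the first two orders and compares it with wave optics. Section~\ref{sec:high} constructs the sixth-order Lagrangian, the obstruction, and the conservation laws. Section~\ref{sec:disc} discusses the scope of the results.

We use the signature $(-,+,+,+)$ and $[\nabla_\alpha,\nabla_\beta]V^\rho=R^\rho{}_{\epsilon\alpha\beta}V^\epsilon$, with $l\cdot n=-1$ and $m\cdot\bar m=1$. Our $l$ corresponds to the auxiliary null vector of Ref.~\cite{GMT} and need not equal $\dot x$. A tetrad vector written as an index denotes contraction. We set $h:=is$, so complex conjugation ($\cc$) sends $h$ to $-h$.

\section{Variation of the null frame}\label{sec:frame}

\subsection{Structure equations}

A configuration $q=(x,l,n,m,\bar m)$ is a point of the ten-dimensional bundle $P$ of oriented null tetrads. The displacement of $x$ and the covariant variations of the tetrad~\cite{DeWitt,GMT} are measured by the one-forms
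\begin{equation}
\begin{gathered}
\lambda=l\cdot dx,\qquad \nu=n\cdot dx,\qquad \mu=m\cdot dx,\\
\kappa=m\cdot\nabla l,\qquad \pi=\bar m\cdot\nabla n,\qquad \gamma=\tfrac12(n\cdot\nabla l-\bar m\cdot\nabla m)
\end{gathered}
\end{equation}
and their conjugates. The polarization connection is $c:=\bar\gamma-\gamma=\bar m\cdot\nabla m$. Exterior differentiation gives
\begin{equation}\label{struct}
\begin{aligned}
d\lambda&=\lambda\wedge(\gamma+\bar\gamma)+\kappa\wedge\bar\mu+\bar\kappa\wedge\mu, &\qquad d\kappa&=-2\gamma\wedge\kappa-W_0,\\
d\nu&=(\gamma+\bar\gamma)\wedge\nu+\pi\wedge\mu+\bar\pi\wedge\bar\mu, & d\gamma&=\pi\wedge\kappa-W_1,\\
d\mu&=\bar\pi\wedge\lambda+\kappa\wedge\nu+c\wedge\mu, & d\pi&=2\gamma\wedge\pi+W_2 .
\end{aligned}
\end{equation}
Here $W_0=R(l,m)$, $W_1=\frac12[R(l,n)-R(m,\bar m)]$, and $W_2=R(\bar m,n)$, where $R(l,m):=\frac12R_{lm\alpha\beta}dx^\alpha\wedge dx^\beta$, and so on. In vacuum,
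\begin{equation}
W_j=\Psi_j\,\bar\mu\wedge\nu+\Psi_{j+1}(\mu\wedge\bar\mu-\lambda\wedge\nu)+\Psi_{j+2}\,\lambda\wedge\mu ,
\end{equation}
with $(\Psi_0,\dots,\Psi_4)=(R_{lmlm},R_{lnlm},R_{lm\bar mn},R_{ln\bar mn},R_{\bar mn\bar mn})$.

The frame dual to $(\lambda,\nu,\mu,\kappa,\pi,\gamma)$ and their conjugates is $(-\Delta,-D,\bar\delta,K,N,G)$ and its conjugates. The fields $D,\Delta,\delta$ parallel transport the tetrad along $l,n,m$. Acting on a tetrad component, they give a component of the covariant derivative, so no spin coefficients appear. The other fields generate Lorentz transformations. In particular, $N$ generates null rotations about $l$, and $J:=i(G-\bar G)$ rotates the polarization basis.

Let $\phi_{jj'}$ be the component of a symmetric spinor of valence $(p,p')$ with $j$ unprimed and $j'$ primed indices equal to $1$. Then
\begin{equation}\label{sl2}
N\phi_{jj'}=j\phi_{j-1,j'},\qquad K\phi_{jj'}=(p-j)\phi_{j+1,j'},\qquad G\phi_{jj'}=(2j-p)\phi_{jj'} .
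\end{equation}
We say that an object has weight $(w,w')$ if its eigenvalues under $(\pounds_G,\pounds_{\bar G})$ are $(-w,-w')$. Thus $\lambda$, $\nu$, and $\pi$ have weights $(1,1)$, $(-1,-1)$, and $(-2,0)$.

By Eq.~\eqref{struct}, $N$ commutes with $\bar N$, $D$, and $\delta$, while $[N,\Delta]=\delta$ and $[N,\bar\delta]=D$. In vacuum, with $C_j:=\Psi_jK+\Psi_{j+1}G-\Psi_{j+2}N$, the other commutators that we need and the Bianchi identities are
\begin{equation}\label{comm}
\begin{gathered}
[D,\delta]=C_0,\qquad [D,\Delta]=C_1+\bar C_1,\qquad [\bar\delta,\Delta]=C_2,\\
D\Psi_{j+1}=\bar\delta\Psi_j,\qquad \delta\Psi_{j+1}=\Delta\Psi_j\qquad(0\le j\le3).
\end{gathered}
\end{equation}

\subsection{Observer independence}\label{sec:obs}

We call a function on $P$ \emph{polynomial} if it is a finite sum of tetrad components of smooth tensor fields. These fields need not be built from the metric. A real Lagrangian is \emph{admissible} if
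\begin{equation}\label{adm}
L=\theta(\dot q),\qquad \theta=\lambda+hc+\sum_{k\ge2}h^k\theta_k ,
\end{equation}
where each one-form $\theta_k$ has polynomial coefficients, has weight $(1-k,1-k)$, and annihilates $J$. The first two terms of $\omega L$ are the dynamical part of the Lagrangian of Ref.~\cite{GMT}, with its null constraint solved. The conditions on $\theta_k$ say that the polarization basis is unobservable, and that $\omega L$ involves $\omega$ only through $\omega l$ and $n/\omega$.

With $\Omega=d\theta$, the Euler--Lagrange equations are $i_{\dot q}\Omega=0$, and $i_J\Omega=0$ identically. At $s=0$ the kernel of $\Omega=d\lambda$ is spanned by $J$ and the three commuting fields
\begin{equation}
V_0=-D,\qquad V_+=N,\qquad V_-=\bar N ,
\end{equation}
which are dual to $\nu,\pi,\bar\pi$. The first moves along the ray, and the other two change the observer.

Call a vector \emph{transverse} if $\nu$, $\pi$, $\bar\pi$, and $c$ annihilate it. The form $d\lambda$ is nondegenerate on transverse vectors. Hence there are unique series $\hat V_a$ that differ from $V_a$ by transverse terms and are $\Omega$-orthogonal to all transverse vectors. The only remaining components of $i_{\hat V_a}\Omega$ form the \emph{defect}
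\begin{equation}
F_{ab}:=\Omega(\hat V_a,\hat V_b),\qquad a,b\in\{0,+,-\}.
\end{equation}

We say that $L$ is \emph{observer independent through order $r$} if $F_{ab}=\cO(s^{r+1})$. In that case $\varepsilon^a(\tau)\hat V_a$ changes $L$ by a total derivative and $\cO(s^{r+1})$ for arbitrary functions $\varepsilon^a$. Conversely, any vector in the kernel of $\Omega$ modulo $s^{r+1}$ is a combination of $J$ and the $\hat V_a$ to that order. The condition is therefore also necessary for the three gauge symmetries to survive, and it does not depend on the choice of variables.

These definitions make sense for any two-form that equals $d\lambda$ at $s=0$ and is annihilated by $J$. Let $\tilde\Omega=\Omega+\Xi$ be a second such form. Its adapted fields are $\hat V_a+T_a$, where $T_a$ is transverse and at most of the order of $i_{\hat V_a}\Xi$. Expanding $\tilde\Omega(\hat V_a,\hat V_b)$ and using orthogonality gives
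\begin{equation}\label{pert}
\tilde F_{ab}=F_{ab}+\Xi(\hat V_a,\hat V_b)-\tilde\Omega(T_a,T_b).
\end{equation}

\subsection{Obstructions and uniqueness}\label{sec:coh}

Let $\partial$ be the exterior derivative restricted to the span of the $V_a$. Thus $\partial\phi=-(D\phi)\nu+(N\phi)\pi+(\bar N\phi)\bar\pi$, and $\partial\nu=\partial\pi=\partial\bar\pi=0$. By Eq.~\eqref{pert}, adding $h^k\alpha$ to $\theta$ changes the defect by $h^k\partial\alpha+\cO(h^{k+1})$. The leading term of a defect is $\partial$-closed, as follows from $d\Omega(\hat V_0,\hat V_+,\hat V_-)=0$ and $[\hat V_a,\hat V_b]=\cO(s)$.

We need an elementary case of Kostant's theorem~\cite{Kostant}. For polynomials $g$ and $\tilde g$ of weights $(w+2,w)$ and $(w,w+2)$,
\begin{equation}\label{poinc}
\bar Ng=N\tilde g\quad\Longrightarrow\quad g=N\phi,\quad\tilde g=\bar N\phi
\end{equation}
for some polynomial $\phi$ of weight $(w,w)$. To see this, decompose the polynomials into components of symmetric spinors. The decomposition is unique, and each valence can be treated separately. By Eq.~\eqref{sl2}, the map $N$ from unprimed weight $w$ to $w+2$ is injective if $w<0$ and surjective if $w\ge-1$. The same holds for $\bar N$. The K\"unneth formula identifies the failure of \eqref{poinc} with $(\ker N\otimes\operatorname{coker}\bar N)\oplus(\operatorname{coker}N\otimes\ker\bar N)$, which is zero for every $w$.

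There are two consequences for restricted polynomial forms of weight $(w,w)$.

(A) \emph{A closed one-form equals $\partial\phi+f_0\nu$ with $Nf_0=\bar Nf_0=0$.} Indeed, Eq.~\eqref{poinc} removes its $\pi$ and $\bar\pi$ components, and closure then gives the conditions on $f_0$. Since $f_0$ has weight $(w+1,w+1)$, it is a trace-free symmetric tensor of rank $w+1$ contracted with $l$. It is a scalar field for $w=-1$ and vanishes for $w<-1$.

(B) \emph{A closed two-form $F$ is exact if and only if $F_{+-}\in\operatorname{im}N+\operatorname{im}\bar N$.} Necessity is immediate. For sufficiency, subtract an exact form to set $F_{+-}=0$. Closure then reads $\bar NF_{0+}=NF_{0-}$, and Eq.~\eqref{poinc} gives $F=\partial(f\nu)$.

We write $\equiv$ for equality modulo $\operatorname{im}N+\operatorname{im}\bar N$. By Eq.~\eqref{sl2}, the last component of a spinor never occurs in these images, so
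\begin{equation}\label{last}
\phi_{pp'}\equiv0\quad\Longleftrightarrow\quad\phi=0 .
\end{equation}

Now let $\theta$ and $\tilde\theta$ be observer independent through order $r\ge3$, and suppose that they agree below order $k\le r$. Then $\alpha=\tilde\theta_k-\theta_k$ is $\partial$-closed. By (A), $\alpha-d\phi-f_0\nu$ annihilates the kernel of $d\lambda$, so it equals $i_Td\lambda$ for a transverse polynomial field $T$. The flow of $-h^kT$ and a total derivative remove everything except $f_0\nu$, and they preserve admissibility.

For $k\ge3$ we have $f_0=0$. For $k=2$, $f_0$ is a scalar field and $\tilde\theta-\theta=h^2f_0\nu+h^3\alpha_3+\cdots$. Every admissible Lagrangian has $\hat V_+=N-h\delta+\cO(h^2)$, as Eq.~\eqref{first} below shows. Hence $d\nu(\hat V_+,\hat V_-)=2h+\cO(h^2)$, and the $h^3$ term of Eq.~\eqref{pert} gives $2f_0+(\partial\alpha_3)_{+-}=0$. Equation~\eqref{last} again forces $f_0=0$.

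By induction, \emph{two admissible Lagrangians that are observer independent through order $r\ge3$ agree through that order, up to a change of variables and a total derivative.}

\section{Applications at low orders}\label{sec:low}

In this section the metric is arbitrary unless stated otherwise.

\subsection{First order}

For $\theta=\lambda+hc$, Eq.~\eqref{struct} gives
\begin{equation}\label{first}
\Omega=\lambda\wedge(\gamma+\bar\gamma)+\kappa\wedge(\bar\mu+h\pi)+\bar\kappa\wedge(\mu-h\bar\pi)+hR(\bar m,m).
\end{equation}
Without the last term, the kernel is spanned by $J$, $D$, $N-h\delta$, and $\bar N+h\bar\delta$. The last two fields are the Wigner translations. Taking $\Xi=hR(\bar m,m)$ in Eq.~\eqref{pert}, we have $T_0=\cO(h)$ and $T_\pm=\cO(h^2)$, so
\begin{equation}\label{F2}
F_{0+}=h^2R_{\bar mmlm}+\cO(h^3),\qquad F_{+-}=\cO(h^3).
\end{equation}
The Lagrangian is thus observer independent through first order. Its equations of motion are Eq.~\eqref{ray} and
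\begin{equation}
\dot x=l-h\,\pi(\dot q)\,m+h\,\bar\pi(\dot q)\,\bar m+\cO(s^2),
\end{equation}
where $\pi(\dot q)$ is arbitrary.

The gauge $\pi(\dot q)=0$ keeps the direction of $n$ parallel and gives the spin-optics rays of Refs.~\cite{Frolov,GMT,GMTV}. The gauge $t\cdot m=0$, for a timelike field $t$, gives $\pi(\dot q)=-\bar m\cdot\nabla_\tau t/(l\cdot t)+\cO(s)$ and hence the spin Hall equations~\cite{Harte}. If the first-order Lagrangian is instead treated as exact and no gauge is imposed, its defect determines $\pi(\dot q)$. That is the Souriau--Saturnini model~\cite{Souriau}.

\subsection{Second order}

Since $NR_{\bar mm\bar mm}=2R_{\bar mmlm}$, the term $\theta_2=\frac12R_{\bar mm\bar mm}\nu$ cancels Eq.~\eqref{F2}. With $m=(e_2+ie_3)/\sqrt2$, we conclude that
\begin{equation}\label{L2}
L=l\cdot\dot x-s\,e_2\cdot\nabla_\tau e_3+\tfrac12s^2R_{2323}\;n\cdot\dot x
\end{equation}
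is observer independent through second order in every spacetime. The new coupling is the sectional curvature of the polarization plane. A similar curvature term restores supersymmetry for massive spinning worldlines~\cite{Jakobsen}.

Wave optics provides an independent test of its coefficient. The Hamilton--Jacobi equation asks for a tetrad field on which $\theta=dS$, so $(\nabla S-hc)^2=s^2R_{\bar mm\bar mm}+\cO(s^3)$. Expand $S=S_0+s^2S_2$ about a tetrad that is parallel along $l=\nabla S_0$, without rotating the polarization basis. By Eq.~\eqref{struct}, the first-order change of $c$ is a combination of $\pi$, $\kappa$, and their conjugates, all of which vanish on $l$. Therefore
\begin{equation}\label{phase}
l\cdot\nabla S_2=\tfrac12R_{\bar mm\bar mm}-|c(m)|^2 .
\end{equation}
The resulting phase $\sigma^2S_2/\omega$ is Eq.~(IV.14) of Ref.~\cite{Almeida}. There it is derived from the vacuum wave equations for $|\sigma|=1$ and $2$, as the accumulated phase relative to a scalar wave.

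\section{Lagrangian mechanics of higher-order post-eikonal rays}\label{sec:high}

We now turn to the main results and assume $R_{\alpha\beta}=0$.

\subsection{A resummed Lagrangian}

Let a prime denote $\pounds_\Delta$. The structure equations give
\begin{equation}\label{jacobi}
\begin{gathered}
\lambda'=-\gamma-\bar\gamma,\qquad \nu'=0,\qquad \mu'=\bar\pi,\qquad \pi'=\Psi_3\nu-\Psi_4\mu,\\
\kappa'=\Psi_2\mu-\Psi_1\nu,\qquad \gamma'=-\chi,\qquad \chi:=\Psi_2\nu-\Psi_3\mu .
\end{gathered}
\end{equation}
For a form $\alpha$, the formal series $\alpha_z:=e^{z\pounds_\Delta}\alpha$ describes its displacement by $z$ along the geodesic tangent to $n$. For functions we write $\Psi_j(z)$. Integrating the two chiral connections in opposite imaginary directions gives the admissible form
\begin{equation}\label{theta0}
\theta_\circ:=\lambda-\int_0^h\gamma_z\,dz+\int_{-h}^0\bar\gamma_z\,dz
=\lambda+hc+\sum_{k\ge2}\Big(\frac{h^k}{k!}\pounds_\Delta^{k-2}\chi+\cc\Big).
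\end{equation}

Its exterior derivative can be found in closed form. Put $E=\kappa\wedge\bar\mu+\lambda\wedge\gamma$, so that $d\lambda=E+\bar E$. Equation~\eqref{jacobi} shows that $W_1=\kappa'\wedge\bar\mu+\lambda\wedge\gamma'$, and hence $d\gamma=-E'+\gamma\wedge\bar\gamma$. It follows that
\begin{equation}
d\theta_\circ=E_h+\bar E_{-h}-\int_{-h}^h\gamma_z\wedge\bar\gamma_z\,dz .
\end{equation}
Substituting $\lambda_h=\theta_\circ-\int_{-h}^h\bar\gamma_zdz$ and $\lambda_{-h}=\theta_\circ+\int_{-h}^h\gamma_zdz$, we obtain
\begin{align}
d\theta_\circ&=\kappa_h\wedge\bar\mu_h+\bar\kappa_{-h}\wedge\mu_{-h}+(\theta_\circ+2h\gamma_h)\wedge(\gamma_h+\bar\gamma_{-h})+\cR,\label{key}\\
\cR&=-\int_{-h}^h(\gamma_z-\gamma_h)\wedge(\bar\gamma_z-\bar\gamma_{-h})\,dz
=\int_{-h}^h\!du\int_{-h}^u\!dv\,(u-v)\,\chi_u\wedge\bar\chi_v .\label{rem}
\end{align}
The form $d\theta_\circ-\cR$ has rank six, so its defect vanishes to all orders. Observer independence is broken only by $\cR$, which contains both chiralities of the curvature.

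The kernel of $d\theta_\circ-\cR$ is spanned by $J$ and three fields $X_a$. These have the same $\nu,\pi,\bar\pi$ components as $V_a$ and are annihilated by
\begin{equation}
\kappa_h,\quad\bar\mu_h,\quad\gamma_h,\quad\bar\kappa_{-h},\quad\mu_{-h},\quad\bar\gamma_{-h},\quad\theta_\circ .
\end{equation}
We integrate Eq.~\eqref{jacobi} with these boundary conditions, counting $z$ as $\cO(h)$. This gives
\begin{equation}\label{muX}
\begin{gathered}
\mu_z(X_0)=\tfrac12(z^2-h^2)\bP_3+\cO(h^3),\qquad \bar\mu_z(X_+)=z-h+\cO(h^5),\\
\mu_z(X_+)=-\tfrac16(z^3-3hz^2+4h^3)\bP_4+\cO(h^4).
\end{gathered}
\end{equation}
The other components follow by quadrature. We find $X_-=\bar X_+$ and
\begin{equation}
X_0=-D+hY_1+h^2Y_2+\cO(h^3),\qquad X_+=N-h\delta+h^2Z_2+h^3Z_3+\cO(h^4),
\end{equation}
where
\begin{equation}\label{YZ}
\begin{aligned}
Y_1&=\Psi_1K+\Psi_2G-\cc, &\quad Y_2&=\tfrac12(\Psi_1'K+\Psi_2'G-\Psi_3\delta-\Psi_2\Delta)+\cc,\\
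Z_2&=-\tfrac32(\bP_2\bar K+\bP_3\bar G), & Z_3&=\tfrac56(\bP_2'\bar K+\bP_3'\bar G-\bP_3\Delta)-\tfrac23\bP_4\bar\delta .
\end{aligned}
\end{equation}
In particular, $\dot q=-X_0$ gives the second-order ray equations in the spin-optics gauge,
\begin{equation}
\begin{aligned}
\dot x&=l-s^2\operatorname{Re}(\Psi_2n+\Psi_3m)+\cO(s^3),\\
\nabla_\tau l&=\operatorname{Re}\big[(2is\Psi_2-s^2\Psi_2')\,l-(2is\Psi_1-s^2\Psi_1')\,\bar m\big]+\cO(s^3),
\end{aligned}
\end{equation}
with $\nabla_\tau n$ proportional to $n$.

\subsection{Completion through sixth order}

The complete Lagrangian is
\begin{equation}\label{main}
L=(\theta_\circ+A)(\dot q),\qquad A=f\nu+g\pi+\bar g\bar\pi ,
\end{equation}
where $f=h^4f_4+h^5f_5+h^6f_6$, $g=h^5g_5+h^6g_6$, and
\begin{equation}\label{coeffs}
\begin{aligned}
3f_4&=2|\Psi_3|^2,\\
15f_5&=\big(6\Psi_3'\bP_3-2\bP_4D\Psi_4\big)-\cc,\\
45f_6&=\big(7\Psi_3''\bP_3+6\bP_4D\Psi_4'+14\Psi_4'D\bP_4+24\Psi_2|\Psi_4|^2+\cc\big)-10|\Psi_3'|^2-4|\bar\delta\Psi_4|^2,\\
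15g_5&=8\Psi_3\bP_4,\\
45g_6&=-36\Psi_3'\bP_4-56\Psi_3\bP_4' .
\end{aligned}
\end{equation}
Primes act first, so $D\Psi_4'=D\Delta\Psi_4$.

To compute the defect, apply Eq.~\eqref{pert} with $\Xi=\cR+dA$. Since $\cR=\cO(h^3)$ and both $\chi_z$ and $\bar\chi_z$ are $\cO(h)$ on $X_\pm$, we have $T_0=\cO(h^3)$ and $T_\pm=\cO(h^4)$. Therefore
\begin{equation}
F_{0+}=\Xi(X_0,X_+)+\cO(h^7),\qquad F_{+-}=\Xi(X_+,X_-)+\cO(h^8).
\end{equation}
We insert Eq.~\eqref{muX} into Eq.~\eqref{rem} and use
\begin{equation}
\int_{-h}^h\!du\int_{-h}^u\!dv\,(u-v)(h-u)^j(h+v)^k=\frac{j!\,k!\,(2h)^{j+k+3}}{(j+k+3)!}.
\end{equation}
To the required orders,
\begin{align}
\cR(X_0,X_+)={}&2h^4\Psi_2\bP_3+\frac{h^5}{15}\big(14\Psi_2'\bP_3-18\Psi_2\bP_3'\big)\nonumber\\
&+\frac{h^6}{45}\big(17\Psi_2''\bP_3-22\Psi_2'\bP_3'+21\Psi_2\bP_3''+28\Psi_3\bP_3^2-31\Psi_3\bP_2\bP_4\big),\\
\cR(X_+,X_-)={}&\frac{44h^5}{15}|\Psi_3|^2+\frac{76h^6}{45}\big(\Psi_3'\bP_3-\Psi_3\bP_3'\big)\nonumber\\
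&+\frac{h^7}{315}\big(206\Psi_3''\bP_3-284|\Psi_3'|^2+206\Psi_3\bP_3''\big).\label{Rpm}
\end{align}
To the same orders, evaluating $d\nu$ and $d\pi$ on the $X_a$ gives
\begin{align}
dA(X_0,X_+)&=X_0g-X_+f+2h^2\bP_3f+3h\Psi_2g,\\
dA(X_+,X_-)&=X_+\bar g-X_-g+2hf+4h^2(\Psi_3g-\bP_3\bar g).\label{dApm}
\end{align}

The cancellations use Eq.~\eqref{comm} and the following consequences of it, the first three for $j\ge1$:
\begin{equation}\label{rules}
\begin{gathered}
N\Psi_j'=(j+1)\Psi_{j-1}',\qquad N\Psi_j''=(j+2)\Psi_{j-1}'',\qquad \delta\Psi_j'=\Psi_{j-1}'',\qquad N\bP_j'=\delta\bP_j,\\
[D,\delta]\Psi_4=4I_1,\qquad [D,\Delta]\Psi_4=4I_2,\qquad [\bar\delta,\Delta]\Psi_3=-2I_2 .
\end{gathered}
\end{equation}
Here $I_1:=\Psi_1\Psi_4-\Psi_2\Psi_3$ and $I_2:=\Psi_2\Psi_4-\Psi_3^2$.

Consider first $F_{+-}$. Its $h^5$ coefficient is $\frac1{15}(44+20-32-32)|\Psi_3|^2=0$. Its $h^6$ coefficient, multiplied by 45, is
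\begin{equation}
\big[(76+36-280+144+24)\Psi_3'\bP_3+(-12+36-24)\bP_4D\Psi_4\big]-\cc=0 .
\end{equation}

In $F_{0+}$, the $h^4$ term vanishes because $Nf_4=2\Psi_2\bP_3$. At order $h^5$, the contribution of $\cR$ and the terms $\delta f_4-Dg_5$ add up to
\begin{equation}
\tfrac1{15}\big(24\Psi_2'\bP_3-18\Psi_2\bP_3'+2\Psi_3D\bP_4-8\bP_4D\Psi_3\big)=Nf_5 ,
\end{equation}
so this term vanishes too.

At order $h^6$ we multiply by 45 and sort the terms into four groups. The first has one derivative on each chirality. Before $-45Nf_6$ is included, it is
\begin{equation}
-40\Psi_2'\bP_3'+60\Psi_3'D\bP_4+56\bP_4'D\Psi_3-6(D\Psi_4)\delta\bP_4 .
\end{equation}
This equals $N\big(14\Psi_4'D\bP_4+14\bP_4'D\Psi_4-10|\Psi_3'|^2-4|\bar\delta\Psi_4|^2\big)$ and is therefore cancelled. The other groups have both derivatives on $\Psi$, both derivatives on $\bP$, or no derivatives. With $-45Nf_6$ included, they are respectively
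\begin{align}
(17+18-35)\Psi_2''\bP_3+6\bP_4[D,\delta]\Psi_4&=24I_1\bP_4,\\
\Psi_3\big(32[D,\Delta]\bP_4-25[\delta,\Delta]\bP_3\big)&=178\Psi_3\bar I_2,
\end{align}
and
\begin{multline}
\big[(24-48)\Psi_1\Psi_4+(48+72-96)\Psi_2\Psi_3\big]\bP_4\\
+\Psi_3\big[(28+90+60)\bP_3^2+(45-31-96-96)\bP_2\bP_4\big]=-24I_1\bP_4-178\Psi_3\bar I_2 .
\end{multline}
Their sum is zero. Since $F_{0-}$ is the conjugate of $F_{0+}$, the whole defect is $\cO(s^7)$. Together with Sec.~\ref{sec:coh}, this proves statement (i).

\subsection{Obstruction at seventh order}

Let $\varrho$ be the $h^7$ coefficient of $F_{+-}$. By Eq.~\eqref{dApm}, it is the last coefficient in Eq.~\eqref{Rpm} plus $2f_6+[(4\Psi_3-\bar Z_2)g_5-\bar\delta g_6+\cc]$. Explicitly,
\begin{align}
45\varrho&=\tfrac{80}{7}|\Psi_3'|^2-8|\bar\delta\Psi_4|^2+\big(84\Psi_4'D\bP_4+\tfrac{696}{7}\Psi_3''\bP_3+B\bP_4+\cc\big),\\
B&:=12D\Psi_4'+36\bar\delta\Psi_3'+84\Psi_2\Psi_4+168\Psi_3^2 .
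\end{align}
Equation~\eqref{rules} gives $D\Psi_4'-\bar\delta\Psi_3'=6I_2$, so $B=N(8\bar\delta\Psi_4'+36\Psi_3\Psi_4)$. Also $6\Psi_3''=N\Psi_4''$. Hence $B\bP_4\equiv\Psi_3''\bP_3\equiv0$.

For the remaining terms we use
\begin{equation}
N(\Psi_4'\bP_3')=5|\Psi_3'|^2+\Psi_4'D\bP_4,\qquad N(\bP_4'\,\bar\delta\Psi_4)=5\bP_4'D\Psi_4+|\bar\delta\Psi_4|^2 .
\end{equation}
These identities and their conjugates give $\Psi_4'D\bP_4\equiv\bP_4'D\Psi_4\equiv-5|\Psi_3'|^2$ and $|\bar\delta\Psi_4|^2\equiv25|\Psi_3'|^2$. Thus
\begin{equation}
45\varrho\equiv\big(\tfrac{80}7-200-840\big)|\Psi_3'|^2=-\tfrac{7200}{7}|\Psi_3'|^2 .
\end{equation}
The last component of the spinor \eqref{Hdef} reduces in the same way,
\begin{equation}
H_{44'}=|\Psi_3'|^2+|\bar\delta\Psi_4|^2-\Psi_4'D\bP_4-\bP_4'D\Psi_4\equiv36|\Psi_3'|^2 ,
\end{equation}
and therefore
\begin{equation}\label{obstruction}
\varrho\equiv-\tfrac{40}{63}\,H_{44'} .
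\end{equation}

By (B) and Eq.~\eqref{last}, an added term of order $h^7$ can cancel the seventh-order defect if and only if $H=0$. A different choice at lower orders cannot help, because by Sec.~\ref{sec:coh} every candidate can be brought to the form \eqref{main} through sixth order. This proves statement (ii).

In a principal tetrad of the Kerr metric, the only nonzero Weyl scalar is $\psi=-M/(r-ia\cos\vartheta)^3$. Since $\Psi_1=\Psi_3=0$ there,
\begin{equation}
H_{22'}=\nabla^\rho\psi\,\nabla_\rho\bar\psi=\frac{9M^2\,(r^2-2Mr+a^2+a^2\sin^2\vartheta)}{(r^2+a^2\cos^2\vartheta)^5}.
\end{equation}
This is positive outside the horizon. No open region of a Schwarzschild or Kerr exterior has an admissible Lagrangian that is observer independent through seventh order.

\subsection{Conservation laws}

A function $Q$ with $JQ=0$ is conserved in every gauge, and has the same value for all observers, through sixth order if
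\begin{equation}\label{cons}
\hat V_aQ=\cO(s^7).
\end{equation}
The lift $\tilde\eta$ of a Killing vector $\eta$ to $P$ preserves $\theta$. Its Noether charge
\begin{equation}
Q_\eta=\theta(\tilde\eta)=l\cdot\eta+is\,m^\alpha\bar m^\beta\nabla_\alpha\eta_\beta+\cdots
\end{equation}
obeys $dQ_\eta=-i_{\tilde\eta}\Omega$, and so satisfies Eq.~\eqref{cons}. If we truncate $L$ and substitute the gauge $t\cdot m=0$ with $\pounds_\eta t=0$, Noether's theorem makes this local charge exactly conserved.

Hidden symmetries require more work. Let $k_{AB}$ be a Killing spinor, as exists in every type D vacuum spacetime~\cite{WP}. We use two standard facts: $\Psi_{(ABC}{}^Ek_{D)E}=0$, and the divergence of $k_{AB}$ is a complex Killing vector in vacuum~\cite{HS,PR}. Set $\epsilon_{01}=1$, and let the index pairs $00',01',10',11'$ stand for $l,m,\bar m,n$. These facts and the Ricci identities give
\begin{equation}\label{KS}
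\begin{aligned}
\nabla_{AA'}k_{BC}&=\epsilon_{AB}\xi_{CA'}+\epsilon_{AC}\xi_{BA'},\\
\nabla_{AA'}\xi_{BB'}&=\epsilon_{A'B'}\varphi_{AB}+\epsilon_{AB}\zeta_{A'B'},\\
\nabla_{AA'}\bar\zeta_{BC}&=\Psi_{ABC1}\bar\xi_{0A'}-\Psi_{ABC0}\bar\xi_{1A'} .
\end{aligned}
\end{equation}
The first two equations define $\xi$ and $\zeta$, while $4\varphi_j=\Psi_jk_2-2\Psi_{j+1}k_1+\Psi_{j+2}k_0$. The algebraic condition implies
\begin{equation}\label{alg}
\Psi_1k_1+\varphi_0=\Psi_2k_0=\Psi_0k_2-2\varphi_0,\qquad \Psi_1k_2=\Psi_3k_0=\Psi_2k_1+2\varphi_1 .
\end{equation}

The Carter constant of null geodesics is $Q_0=|k_0|^2$, and $V_aQ_0=0$. We seek a real series $Q=\sum h^jQ_j$, with $Q_j$ polynomial of weight $(2-j,2-j)$. Suppose that $\hat V_aQ=h^j\alpha_a+\cO(h^{j+1})$ for some $j\le6$. Since $\Omega$ is closed, $[\hat V_a,\hat V_b]$ lies in its kernel modulo $s^7$. To that order it is a combination of $J$ and the $\hat V_a$ with $\cO(s)$ coefficients. Applying it to $Q$ shows that $\partial\alpha=0$.

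By (A), a choice of $Q_j$ reduces $\alpha$ to $f_0\nu$, where $f_0$ comes from a tensor of rank $3-j$. \emph{No obstruction can therefore arise for $j=4,5,6$.} It remains to solve
\begin{align}
NQ_1&=\delta Q_0, & DQ_1&=Y_1Q_0,\label{q1}\\
NQ_2&=\delta Q_1-Z_2Q_0, & DQ_2&=Y_1Q_1+Y_2Q_0,\label{q2}\\
NQ_3&=\delta Q_2-Z_2Q_1-Z_3Q_0, & DQ_3&=Y_1Q_2+Y_2Q_1+Y_3Q_0,\label{q3}
\end{align}
where $Y_3$ is the $h^3$ coefficient of $\hat V_0$. The equations for $\bar N$ follow by conjugation.

Define $\langle k,\bar\zeta\rangle:=k_0\bar\zeta_2-2k_1\bar\zeta_1+k_2\bar\zeta_0$, together with the vectors and the scalar
\begin{equation}
\begin{gathered}
\mathsf u_{AA'}=\varphi_{A0}\bar\xi_{1A'}-\varphi_{A1}\bar\xi_{0A'},\qquad \mathsf w_{AA'}=\bar\zeta_{A0}\xi_{1A'}-\bar\zeta_{A1}\xi_{0A'},\\
U=\tfrac43\big(\xi\cdot\bar\xi-\operatorname{Re}\langle k,\bar\zeta\rangle\big).
\end{gathered}
\end{equation}
Equation~\eqref{KS} gives $\nabla U=4(\mathsf u+\bar{\mathsf u})$. The first two corrections are
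\begin{align}
Q_1&=\big(2k_0\bar\xi_{\bar m}-4k_1\bar\xi_l\big)-\cc,\\
Q_2&=U-4\xi_{\bar m}\bar\xi_m+\big(2k_2\bar\zeta_0-k_0\bar\zeta_2-4k_1\bar\varphi_1+\cc\big).
\end{align}
Indeed, both sides of the two equations \eqref{q1} equal $-2k_0\bar\xi_l$ and $2k_0\bar\varphi_0-2\bar k_0\varphi_0$, respectively. Both sides of the first equation \eqref{q2} equal
\begin{equation}
4k_1\bar\zeta_0-2k_0\bar\zeta_1-4\xi_l\bar\xi_m-4k_0\bar\varphi_1-4\bar k_1\varphi_0 .
\end{equation}

By (A), the second equation \eqref{q2} can fail only by the $l$ component of a vector. Among the products that occur, only $\xi\otimes\bar\zeta$, $\Psi\otimes k\otimes\bar\xi$, and their conjugates contain a vector. The terms of the first type cancel within $DQ_2$. By Eq.~\eqref{alg}, those of the second type equal $(\Psi_3k_0-8\varphi_1)\bar\xi_l-\Psi_2k_0\bar\xi_{\bar m}$ on both sides. Thus Eq.~\eqref{q2} holds.

At third order, (A) provides a solution $Q_3$ of the first equation \eqref{q3}, and the second can fail only by a scalar. To evaluate that scalar we need only the vector part of $Q_3$. We write $\to$ for projection on the relevant irreducible part. Subtracting the totally symmetric spinor gives the valence-two parts
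\begin{equation}
\begin{gathered}
(\Psi_1k_1,\Psi_2k_0)\to\tfrac15(-3,2)\varphi_0,\qquad (\Psi_2k_1,\Psi_3k_0)\to\tfrac15(-4,6)\varphi_1,\\
(\Psi_2k_2,\Psi_3k_1,\Psi_4k_0)\to\tfrac15(2,-3,12)\varphi_2 ,
\end{gathered}
\end{equation}
and the vector and scalar parts
\begin{align}
(\varphi_0\bar\xi_n,\ \varphi_1\bar\xi_m,\ \bar\varphi_1\xi_m,\ \bar\varphi_2\xi_l)&\to\tfrac13(2\mathsf u_m,\ -\mathsf u_m,\ \bar{\mathsf u}_m,\ -2\bar{\mathsf u}_m),\label{vec}\\
(\varphi_0\bar\zeta_2,\ \varphi_1\bar\zeta_1,\ \varphi_2\bar\zeta_0)&\to\tfrac16(2,-1,2)\langle\varphi,\bar\zeta\rangle .
\end{align}
Equation~\eqref{vec} also holds with $(\varphi,\bar\xi,\mathsf u)$ replaced by $(\bar\zeta,\xi,\mathsf w)$. Let $\simeq$ denote equality up to products that lack the part being computed. Then
\begin{align}
\delta Q_2\simeq{}&4(\mathsf u+\bar{\mathsf u})_m+(8\varphi_1+\Psi_3k_0)\bar\xi_m-(4\varphi_0+\Psi_2k_0)\bar\xi_n+4\bar\zeta_0\xi_n-4\zeta_1\bar\xi_m+2\zeta_2\bar\xi_l\nonumber\\
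&-(4\bar\varphi_1+\bP_3\bar k_0)\xi_m+(2\bP_2\bar k_2-\bP_4\bar k_0)\xi_l
\ \to\ \big[\tfrac{10}3\bar{\mathsf u}-2\mathsf u+\tfrac83(\mathsf w-\bar{\mathsf w})\big]_m ,
\end{align}
and
\begin{equation}
-Z_2Q_1-Z_3Q_0\simeq\big(6\bar\varphi_2-\tfrac43\bP_4\bar k_0\big)\xi_l+\tfrac43\bP_3\bar k_0\xi_m\ \to\ -\tfrac43\bar{\mathsf u}_m .
\end{equation}
Since $N$ maps the $n$ component of a vector to its $m$ component, the vector part of $Q_3$ is $(\frac83\mathsf w_n-2\mathsf u_n)-\cc$

In the second equation \eqref{q3}, only $\Psi\otimes k\otimes\bar\zeta$ and its conjugate contain a scalar. These do not occur in $Y_3Q_0$, which differentiates $k$ at most once. Moreover, $D\mathsf u_n\simeq\varphi_1\bar\zeta_1-\varphi_2\bar\zeta_0$ and $D\mathsf w_n\simeq\varphi_1\bar\zeta_1-\varphi_0\bar\zeta_2$, and each has scalar part $-\frac12\langle\varphi,\bar\zeta\rangle$. With $\mathcal I:=\langle\varphi,\bar\zeta\rangle-\cc$, we obtain
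\begin{equation}
\begin{aligned}
DQ_3&\to-\tfrac13\mathcal I,\\
Y_1Q_2\simeq\Psi_1(4k_2\bar\zeta_1-2k_1\bar\zeta_2)-\cc&\to-\tfrac25\mathcal I,\\
Y_2Q_1\simeq\big[\Psi_3(k_0\bar\zeta_1-2k_1\bar\zeta_0)+\Psi_2(k_0\bar\zeta_2-2k_1\bar\zeta_1)\big]-\cc&\to\tfrac1{15}\mathcal I .
\end{aligned}
\end{equation}
Because $-\frac13=-\frac25+\frac1{15}$, the last possible obstruction vanishes. This proves statement (iii).

For $3\le j\le6$ the weight of $Q_j$ is negative, so its $N$ equation determines it uniquely and algebraically. Hence $Q$ is invariant under every isometry that preserves $k_{AB}$, and it Poisson commutes with the corresponding charges. In the Kerr spacetime the energy, the axial angular momentum, and $Q$ are thus in involution on the six-dimensional space of rays. They are generically independent because their geodesic limits are. The rays are completely integrable through order $s^6$, in the perturbative sense used at first order in Ref.~\cite{AGO}.

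\section{Discussion and conclusions}\label{sec:disc}

We have treated the observer that locates a polarized ray as a gauge choice. This removes the need for transport multipliers and determines the dynamics far beyond the first post-eikonal order. In vacuum, the identity \eqref{key} confines the failure of the symmetry to terms that mix the two chiralities of the curvature. Five coefficients cancel these terms through sixth order [Eq.~\eqref{coeffs}], and an admissible term can cancel them at seventh order only when $H=0$ [Eq.~\eqref{obstruction}]. In the Kerr spacetime, integrability therefore persists at every order at which observer-independent ray mechanics of this kind exists.

The results concern worldline models. At order $\omega^{-k}$ the Lagrangian contains the term proportional to $\sigma^k$. For a wave of fixed helicity, diffraction and the shape of the packet contribute at the same order in $1/\omega$, and they are not included. The first-order term reproduces the ray equations derived from the wave equations, and the second-order term reproduces the known helicity-squared phase [Eq.~\eqref{phase}]. We have not derived the third through sixth orders from a wave equation; they follow from observer independence. Likewise, the obstruction applies to the class \eqref{adm}. It does not exclude models with a preferred observer or with nonpolynomial dependence on the frame.

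Several questions remain. The construction could be extended to nonzero Ricci curvature beyond Eq.~\eqref{L2}, where the twistor results~\cite{BM,LeBrun} suggest that the Bach tensor is the first obstruction. It would also be useful to compare $Q$ with the separation constant of the Teukolsky equation, and to decide whether the vacuum spacetimes with $H=0$ admit an observer-independent Lagrangian to all orders.

\end{document}
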